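\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\ga}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\esi}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\wq}{\widehat{\q}}
\newcommand{\wg}{\widehat{\g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
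\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title[Commutativity, centralisers, and quantisation]
{Invariants of twisted current algebras:\\ a commutativity criterion,
centralisers, and quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev and Yakimova attach a subalgebra $\cZ\subset\cS(\q[t]^\vth)$ to a finite order
automorphism $\vth$ of a Lie algebra $\q$. They prove that $\cZ$ is Poisson-commutative if $\vth$
fixes a regular point of $\q^*$. We replace this hypothesis by a strictly weaker equality of
indices, which is also necessary whenever the radical of $\q^\vth$ acts nilpotently. For a simple
$\q$ and every $\vth$, we show that $\cZ$ is the centraliser, among the $\q^\vth$-invariants, of
\emph{any one} of its elements outside $\cS(\q^\vth)$, and we classify its invariant quantisations.
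Finally, we construct a $37$-dimensional Lie algebra for which, with $\vth=\mathrm{id}$, neither
$\cZ$ nor the Poisson version of the Feigin--Frenkel centre has any quantisation.
\end{abstract}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $\q$ be a
finite-dimensional Lie algebra, $\vth$ an automorphism of order $m$, and
$\q=\bigoplus_{j\in\mathbb Z/m}\q_j$ the corresponding grading. The twisted loop algebra is
$\wq^\vth=\bigoplus_{j\in\mathbb Z}\q_jt^{-j}$. For $\esi\in\{0,1\}$, the subalgebra
$\ga^\esi=\wq^\vth\cap t^\esi\q[t]$ is also a quotient of $\wq^\vth$ as a module over
$\q[t^{-1}]^\vth=\wq^\vth\cap\q[t^{-1}]$. Put
\[
 \cZ^\esi=\cS(\ga^\esi)^{\q[t^{-1}]^\vth}.
\]
In the notation of \cite{PY25}, $\cZ^0=\cZ(\wq^\vth,[0])$ and $\cZ^1=\cZ(\wq^\vth,t)$. For a simple
$\q$ and $\vth=\mathrm{id}$, these are the classical limits of the universal Gaudin subalgebra
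\cite{IR} and of the Feigin--Frenkel centre \cite{FF}.

Panyushev and Yakimova prove that $\cZ^0$ is Poisson-commutative if $\q_0^*$ contains a regular
point of $\q^*$ \cite[Thm.\,2.2]{PY25}. This covers every reductive $\q=\g$, and in that case they
find free generators of $\cZ^0$ \cite[Thm.\,2.8]{PY25}. For a reductive $\g$, the algebra $\cZ^1$ is
Poisson-commutative if $\ind\g_{(0)}=\rk\g$ \cite[Thm.\,8.2]{PY21}. We strengthen the commutativity
theorem of \cite{PY25} in both its hypothesis and its conclusion.

Let $\q_{(0)}$ and $\tilde\q$ be the quotients of $\q[t^{-1}]^\vth$ by the span of all $\q_jt^{-j}$
with $j\ge m$ and with $j>m$, respectively. Set
\[
 \delta^0=\ind\tilde\q-\ind\q-\ind\q_0,\qquad \delta^1=\ind\q_{(0)}-\ind\q .
\]
Theorem~\ref{crit} states that, for an arbitrary $\q$, \emph{the equality $\delta^\esi=0$ implies that
$\cZ^\esi$ is Poisson-commutative, and the converse holds if the radical of $\q_0$ acts nilpotently
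on $\q$}. For rational invariants, the converse holds for all algebraic $\q$. The hypothesis of
\cite{PY25} is strictly stronger than $\delta^0=0$. Commutativity itself can fail, even for
involutions, see Example~\ref{semi}.

Now let $\g$ be simple and $\vth$ arbitrary. By Theorem~\ref{centr}, \emph{the Poisson centraliser in
$\cS(\ga^0)^{\g_0}$ of any element of $\cZ^0\setminus\cS(\g_0)$ is exactly $\cZ^0$}. This is optimal,
since elements of $\cS(\g_0)$ commute with all $\g_0$-invariants. In particular, $\cZ^0$ is a maximal
Poisson-commutative subalgebra of $\cS(\ga^0)^{\g_0}$. The analogous statement for $\cZ^1$ is proved
under the hypothesis $\delta^1=0$. The closest earlier results are those of Rybnikov \cite{Ry} and
Ilin--Rybnikov \cite{IR}, which concern $\vth=\mathrm{id}$ and a particular quadratic element. Our
theorem extends them in the untwisted case too: the Feigin--Frenkel centre is the centraliser of each
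of its non-scalar elements.

A \emph{quantisation} of $\cZ^\esi$ is a commutative subalgebra $\cA\subset\cU(\ga^\esi)$ with
$\gr\cA=\cZ^\esi$. It is asked in \cite{PY25} whether quantisations exist for a reductive $\g$ with
$\vth\ne\mathrm{id}$, and for a non-reductive $\q$ with $\vth=\mathrm{id}$. In
Section~\ref{sec-q}, we show that the $\g_0$-invariant quantisations of $\cZ^0$ are parametrised by
the centre of $\g_0$. The commuting operators used there are essentially those of Vicedo and Young
\cite{VY}; the classification is new. For non-reductive Lie algebras, there are positive results
for some centralisers \cite{AP} and for Takiff algebras \cite{Mo}. Theorem~\ref{noq} shows that the
general answer is negative: \emph{there is a Lie algebra of dimension $37$ such that, for
$\vth=\mathrm{id}$, neither $\cZ^0$ nor $\cZ^1$ has a quantisation}. No invariance or homogeneity is
required of $\cA$ here, and $\cA$ is not assumed to come from the centre of a vertex algebra.

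\section{Notation and preliminaries}

\subsection{The generic point}
Fix $\esi$ and write $\ga=\ga^\esi$, $\cS=\cS(\ga)$. The element $xt^j\in\ga$, viewed as a variable in
$\cS$, is denoted by $x[j]$; we put $x[j]=0$ for $j<\esi$. If $l\ge0$, then $xt^{-l}\in\wq^\vth$ acts
on $\cS$ by the derivation
\[
 \rho_l(x)\colon y[j]\mapsto[x,y][j-l].
\]

Let $\FF$ be an algebraic closure of the fraction field of $\cS$. Let $\cL$ be the Lie algebra of
formal Laurent series $\sum_j u_js^j$ with $u_j\in\q_j\otimes\FF$, and $\p\subset\cL$ the subalgebra
of power series. Here $s$ plays the role of $t^{-1}$. The \emph{generic point} of $\ga^*$ is
\[
 \gamma=\sum_{j\ge\esi}\gamma_js^j,\qquad\gamma_j\in\q^*\otimes\cS,
\]
where $\gamma_j(x)=x[j]$ for $x\in\q_{-j}$ and $\gamma_j$ vanishes on the other graded components.
For $f\in\cS$, put $df=\sum\frac{\partial f}{\partial x[j]}\,xs^{-j}\in\cL$, the sum being taken over
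a basis $\{x[j]\}$ of $\ga$. Denote the constant term of a series by $\ct$, and set
\[
 B(u,v)=\gamma([u,v]),\qquad\omega(u,v)=\ct B(u,v)\qquad(u,v\in\cL).
\]
Then $\rho_l(x)f=\omega(xs^l,df)$. With $\p^\perp$ taken with respect to $\omega$, we have
\begin{equation}\label{basic}
 \{f,g\}=\omega(df,dg),\qquad f\in\cZ^\esi\iff df\in\p^\perp .
\end{equation}
The same holds for rational functions and rational invariants.

The \emph{polarisations} of $F\in\cS(\q)$ are defined by $F(\gamma)=\sum_kF_{[k]}s^k$. (The sign of
$k$ is opposite to that in \cite{PY25}.) If $F\in\cS(\q)^\q$, then $F_{[k]}\in\cZ^\esi$ for all $k$.

\begin{lm}\label{gen}
Let $\FF_N\subset\FF$ be the field generated by the $x[j]$ with $j<N$. No nonzero polynomial
function on $\q^*$ with coefficients in $\FF_N(s)$ vanishes at $\gamma$.
\end{lm}
\begin{proof}
The value at $\gamma$ is a Laurent series whose coefficients are polynomials over $\FF_N$ in the
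variables $x[j]$, $j\ge N$. If it is zero, then it stays zero when these variables receive arbitrary
values in $\Bbbk$. In a homogeneous basis, the coordinates of the specialised $\gamma$ run
independently through infinite subsets of $\FF_N(\!(s)\!)$. Hence the polynomial is zero.
\end{proof}

\subsection{Symmetrisation}
Let $\varpi\colon\cS\to\cU(\ga)$ be the symmetrisation map, cf.~\cite{Y}. It is
$\ga$-equivariant. For $x\in\ga$, define a differential operator $Q_x$ on $\cS$ by the identity of
formal series $Q_xe^Y=\frac1{12}\bigl((\ad Y)^2x\bigr)e^Y$, where $Y\in\ga$.

\begin{lm}\label{sym}
If $C\in\cS^2(\ga)$ and $f\in\cS^d(\ga)$, then
\[
 \varpi^{-1}[\varpi(C),\varpi(f)]=\{C,f\}+M(C,f)+(\text{terms of degree}\le d-3).
\]
Here $M(C,f)\in\cS^{d-1}(\ga)$ is bilinear and $M(xy,f)=Q_x\{y,f\}+Q_y\{x,f\}$ for $x,y\in\ga$.
\end{lm}
\begin{proof}
Put $x\circ u=\frac12(xu+ux)$. The formula for the differential of the exponential map gives
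$x\circ\varpi(e^Y)=\varpi\bigl((\beta(\ad Y)x)e^Y\bigr)$ for the even series
$\beta(w)=\frac w2\coth\frac w2=1+\frac{w^2}{12}+\cdots$. It remains to note that
$[\varpi(xy),u]=x\circ[y,u]+y\circ[x,u]$.
\end{proof}

\section{A criterion for Poisson-commutativity}

Put $\pi=s^m$, $K=\FF(\!(\pi)\!)$, and $O=\FF[[\pi]]$. Then $\cL$ is a $K$-form of
$\q\otimes\FF(\!(s)\!)$, the subalgebra $\p$ is an $O$-lattice in $\cL$, and $B$ is a $K$-valued
skew-symmetric form. Let $R$ be the kernel of $B$. By Lemma~\ref{gen}, $\dim_KR=\ind\q$.

\begin{prop}\label{lattice}
One has $\delta^\esi\ge0$, and the following conditions are equivalent:
\[
 {\sf(a)}\ \ \delta^\esi=0;\qquad{\sf(b)}\ \ \p^\perp\subset\p+R;\qquad
 {\sf(c)}\ \ \omega(\p^\perp,\p^\perp)=0 .
\]
\end{prop}
\begin{proof}
We have $B(\p,\p)\subset\pi^\esi O$. Since $O$ is a discrete valuation ring, $\p$ is the
$B$-orthogonal direct sum of $\p\cap R$ and of planes $Ou_i\oplus Ov_i$ with
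$B(u_i,v_i)=\pi^{d_i}$, $d_i\ge\esi$. A vector $u$ lies in $\p^\perp$ if and only if
$B(u,\p)\subset\pi O$. Therefore
\[
 \p^\perp=R\oplus\bigoplus_i\pi^{1-d_i}(Ou_i\oplus Ov_i).
\]
If all $d_i\le1$, then {\sf(b)} holds. Clearly {\sf(b)} implies {\sf(c)}. If some $d_i\ge2$, then
$\pi^{1-d_i}u_i$ and $\pi^{-1}v_i$ lie in $\p^\perp$ and $\omega$ equals $1$ on this pair. So each of
{\sf(b)}, {\sf(c)} means that all $d_i\le1$.

Set $n_d=2\,\#\{i\mid d_i=d\}$, so that $\sum_d n_d=\dim\q-\ind\q$. Write
$B|_{\p}=B_0+B_1\pi+\cdots$. The $\FF$-bilinear forms $B_0$ and $B_1$ have ranks $n_0$ and
$2n_0+n_1$. The form $B_1$ is the Kirillov form of the functional
$\sum_jx_js^j\mapsto\sum_{j=0}^{m-\esi}\gamma_{m-j}(x_j)$. This functional is the generic point of
$\tilde\q^*$ if $\esi=0$, and of $\q_{(0)}^*$ if $\esi=1$. For $\esi=0$, the form $B_0$ is the generic
Kirillov form of $\q_0$, whence
\[
 n_0=\dim\q_0-\ind\q_0,\qquad 2n_0+n_1=\dim\q+\dim\q_0-\ind\tilde\q .
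\]
For $\esi=1$, we get $n_0=0$ and $n_1=\dim\q-\ind\q_{(0)}$. In both cases,
$\delta^\esi=\sum_{d\ge2}n_d$.
\end{proof}

\begin{thm}\label{crit}
Let $\q$ be a finite-dimensional Lie algebra and $\vth$ a finite order automorphism.
\begin{itemize}
\item[\sf(i)] If $\delta^\esi=0$, then the field of rational $\q[t^{-1}]^\vth$-invariants on
$(\ga^\esi)^*$ is Poisson-commutative. In particular, so is $\cZ^\esi$.
\item[\sf(ii)] If $\ad\q_0\subset\gt{gl}(\q)$ is algebraic, then this field is Poisson-commutative if
and only if $\delta^\esi=0$.
\item[\sf(iii)] If the radical of $\q_0$ acts nilpotently on $\q$, then $\cZ^\esi$ is
Poisson-commutative if and only if $\delta^\esi=0$.
\end{itemize}
\end{thm}
\begin{proof}
Part {\sf(i)} follows from \eqref{basic} and Proposition~\ref{lattice}.

Suppose that $\delta^\esi>0$. The series of order at least $1-\esi$ lie in $\p\cap\p^\perp$ and form
a complement to $\ga\otimes\FF$ in $\cL$. Hence $\omega$ is nonzero on
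$T=\p^\perp\cap(W\otimes\FF)$, where $W\subset\ga$ is the span of all $x[j]$ with $j<N$ and $N$ is
large. The image of $\q[t^{-1}]^\vth$ in $\gt{gl}(W)$ is the sum of the image of $\q_0$ and an ideal of
nilpotent operators. Under the assumption of {\sf(ii)}, it is the Lie algebra of a connected
algebraic group $\Gamma$. Now $T$ is the conormal space of the $\Gamma$-orbit at the generic point of
$W^*$. By Rosenlicht's theorem, $T$ is spanned by differentials of rational $\Gamma$-invariants.
Two of these invariants therefore have a nonzero bracket. This proves {\sf(ii)}.

Under the assumption of {\sf(iii)}, $\ad\q_0$ is algebraic and $\Gamma$ has no non-trivial
characters. Then each rational invariant is a ratio of polynomial ones, and {\sf(iii)} follows.
\end{proof}

\begin{rmk}\label{old}
Part {\sf(i)} contains \cite[Thm.\,2.2]{PY25}. Indeed, let $\esi=0$ and let $\q_0^*$ contain a regular
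point of $\q^*$. Then $\gamma_0$ is regular. So the form $B$ on $\q\otimes\FF[[s]]$ has the same rank as
its reduction modulo $s$, i.e., it is unimodular modulo its kernel. If $u\in\p^\perp$, then
$B(u,\q_js^j)\subset\pi O$ for $0\le j<m$, whence $B(u,\q)\subset s\FF[[s]]$. It follows that
$B(\p^\perp,\p^\perp)\subset s^2\FF[[s]]$, and $\delta^0=0$. In particular, $\delta^0=0$ for every
reductive $\g$, because $\g_0$ contains regular elements of $\g$ \cite[Ch.\,8]{Kac}.
If $\vth=\mathrm{id}$, then $\delta^0=\delta^1=0$ for every $\q$.
\end{rmk}

\begin{ex}\label{semi}
Let $\g$ be simple, $V$ a non-trivial $\g$-module, and $\q=\g\ltimes V$ with $\q_0=\g$, $\q_1=V$,
$m=2$. Then $\tilde\q=\g\ltimes(V\oplus\g)$ with an Abelian ideal $V\oplus\g$. The generic stabiliser
of $\g$ on $V^*\oplus\g^*$ is zero. By the formula of Ra\"\i s \cite{Ra}, $\ind\tilde\q=\dim V$, and so
$\delta^0=\dim V-\ind\q-\rk\g$.

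For $\q=\gt{so}_n\ltimes\Bbbk^n$ with $n\ge5$, we have $\ind\q=\lceil n/2\rceil$ and $\delta^0=0$. Thus
$\cZ^0$ is Poisson-commutative. But no point of $\q_0^*$ is regular, since its stabiliser contains
$V$.

For $V=\g$, we have $\ind\q=2\rk\g$ and $\delta^0=\dim\g-3\rk\g$. By Theorem~\ref{crit}{\sf(iii)},
$\cZ^0$ is Poisson-commutative only for $\g=\gt{sl}_2$.
\end{ex}

\begin{ex}
Let $\q$ be the Heisenberg algebra, $[x,y]=z$, with $m=3$, $x,y\in\q_2$, and $z\in\q_1$. Then
$x[1],y[1]\in\cZ^0$ and $\{x[1],y[1]\}=z[2]\ne0$. Now adjoin to $\q_0$ the derivation $D$ with
eigenvalues $1,1,2$ on $x,y,z$. For the extended algebra, $\delta^0=3-0-1=2$. However, polynomial
invariants involve only the variables $D[j]$ and hence commute. So the assumption in {\sf(iii)} cannot
be omitted.
\end{ex}

\section{Centralisers}

Suppose that $\q$ has a non-degenerate symmetric bilinear form $(\ ,\ )$, invariant under $\q$ and
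$\vth$. For a semisimple Lie algebra, we take the Killing form. Identify $\q^*$ with $\q$, so that
$\gamma\in\p$. Let $H\in\cS^2(\q)^\q$ be given by $H(x)=\frac12(x,x)$. Put
\[
 \cP^0=\cS(\ga^0)^{\q_0},\qquad\cP^1=\cS(\ga^1).
\]
For $f\in\cS$, let $\mu_f$ be the sum of the terms of $[df,\gamma]$ of $s$-degree less than $\esi$.
It is a Laurent polynomial. Since $\rho_l(x)f=\ct(xs^l,[df,\gamma])$, we have
$\cZ^\esi=\{f\in\cP^\esi\mid\mu_f=0\}$.

Derivations of $\cS$ extend uniquely to $\FF$, and we apply them to series coefficientwise. The
equality $\{f,g\}=\ct([\gamma,df],dg)$ shows that
\begin{equation}\label{lax}
 \{f,\gamma\}=[\gamma,df]+\mu_f,\qquad\text{and hence}\qquad
 \sum_n\{f,H_{[n]}\}s^n=(\gamma,\mu_f).
\end{equation}

\begin{prop}\label{max}
The algebra $\cZ^\esi$ is the Poisson centraliser in $\cP^\esi$ of the set of all $H_{[n]}$. If
$\delta^\esi=0$, then it is a maximal Poisson-commutative subalgebra of $\cP^\esi$.
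\end{prop}
\begin{proof}
By Lemma~\ref{gen}, $(\gamma,\mu_f)=0$ only if $\mu_f=0$. Now use \eqref{lax} and
Theorem~\ref{crit}.
\end{proof}

Let $\g$ be semisimple. The pair $(\g,\vth)$ is \emph{indecomposable} if $\vth$ permutes the simple
ideals of $\g$ transitively, e.g., if $\g$ is simple.

\begin{thm}\label{centr}
Let $(\g,\vth)$ be indecomposable.
\begin{itemize}
\item[\sf(i)] The Poisson centraliser in $\cS(\ga^0)^{\g_0}$ of any $h\in\cZ^0\setminus\cS(\g_0)$ is
equal to $\cZ^0$.
\item[\sf(ii)] If $\ind\g_{(0)}=\rk\g$, then the Poisson centraliser in $\cS(\ga^1)$ of any
$h\in\cZ^1\setminus\Bbbk$ is equal to $\cZ^1$.
\end{itemize}
\end{thm}
\begin{proof}
In both cases $\delta^\esi=0$, so the centraliser contains $\cZ^\esi$. Let $h\in\cZ^\esi$ and
$f\in\cP^\esi$ be such that $\{h,f\}=0$ and $\mu:=\mu_f\ne0$. We have to show that $h$ does not
depend on the variables $x[j]$ with $j\ge1$.

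\smallskip\noindent\emph{Step 1: $\gamma$ and $\mu$ satisfy the same Lax equation.}
Put $D=\{h,\cdot\}$ and $\nabla=D+\ad(dh)$. By \eqref{lax}, $\nabla\gamma=0$. Since $D$ kills $f$ and
all $H_{[n]}$, it kills their brackets. Thus
\[
 0=D(\gamma,\mu)=(\nabla\gamma,\mu)+(\gamma,\nabla\mu)=(\gamma,\nabla\mu).
\]
But $\nabla\mu$ is a Laurent polynomial with coefficients in $\g\otimes\cS$. By Lemma~\ref{gen},
$\nabla\mu=0$.

\smallskip\noindent\emph{Step 2: $\gamma$ and $\mu$ are in general position.}
Let $\PP$ be the algebraically closed field of Puiseux series in $s$ over $\FF$. Let $v$ denote the
order in $s$, both on $\PP$ and on $\g_\PP=\g\otimes\PP$. By Lemma~\ref{gen}, $\gamma$ is regular
semisimple in $\g_\PP$. Let $\gt t$ be its centraliser, $e_\alpha$ the root vectors of $\gt t$, and
$\mu_\alpha\in\PP$ the coefficient of $e_\alpha$ in $\mu$. We claim that the roots with
$\mu_\alpha\ne0$ span $\gt t^*$.

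The coefficients of $\mu$ are $\vth$-eigenvectors, so $\mu$ has a nonzero component in each simple
ideal. Its adjoint orbit is irreducible and spans $\g_\PP$. Hence there is a Cartan subalgebra for
which all root components of $\mu$ are nonzero. Consequently, the set of $u\in\g_\PP$ such that
$\ker(\ad u)\cap\ker(\ad\mu)=0$ is non-empty. This set is open and defined over some $\FF_N(s)$. By
Lemma~\ref{gen}, it contains $\gamma$, which proves the claim.

\smallskip\noindent\emph{Step 3: absence of poles.}
By Proposition~\ref{lattice}, $dh=x+p$ with $x\in R\subset\gt t$ and $p\in\p$. The operator
$\nabla_0=\nabla-\ad x=D+\ad p$ is a derivation of the Lie ring $\g_\PP$ that kills $\gamma$. So it
preserves $\gt t$. Applying it to $[\gamma,e_\alpha]=\alpha(\gamma)e_\alpha$, we obtain
\[
 (\ad\gamma-\alpha(\gamma))\nabla_0e_\alpha=D(\alpha(\gamma))\,e_\alpha .
\]
Since $\ad\gamma$ is semisimple, both sides vanish. The numbers $\alpha(\gamma)$ are pairwise
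distinct by Lemma~\ref{gen}, and therefore $\nabla_0e_\alpha=c_\alpha e_\alpha$ with
$c_\alpha\in\PP$. As $\nabla_0$ does not decrease $v$, we have $v(c_\alpha)\ge0$. The equation
$\nabla\mu=0$ now gives
\[
 D\mu_\alpha+(c_\alpha+\alpha(x))\mu_\alpha=0 .
\]
Because $v(D\mu_\alpha)\ge v(\mu_\alpha)$, we get $v(\alpha(x))\ge0$ whenever $\mu_\alpha\ne0$. By
Step~2, every root is a rational linear combination of such roots. Hence $v(\alpha(x))\ge0$ for all
$\alpha$.

\smallskip\noindent\emph{Step 4: conclusion.}
Take $j\ge1$ and $y\in\g_j$. Let $\partial$ be the derivation of $\cS$ with $\partial\gamma=ys^j$,
and let $\bar y$ be the $\gt t$-component of $ys^j$. Apply $\partial$ to
$[\gamma,e_\alpha]=\alpha(\gamma)e_\alpha$ and compare the coefficients of $e_\alpha$. This yields
$\alpha(\bar y)=\partial(\alpha(\gamma))$. The series $\alpha(\gamma)$ has no pole, and its constant
term is an eigenvalue of $\ad\gamma_0$ (with $\gamma_0=0$ if $\esi=1$). That term is killed by
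$\partial$, so $v(\alpha(\bar y))>0$. Thus $(x,ys^j)=\sum_\alpha\alpha(x)\alpha(\bar y)$ has positive
order, and so has $(p,ys^j)$. We conclude that $\partial h=\ct(dh,ys^j)=0$.
\end{proof}

\begin{cl}\label{qcentr}
Let $(\g,\vth)$ be indecomposable.
\begin{itemize}
\item[\sf(i)] A quantisation $\cA\subset\cU(\ga^0)^{\g_0}$ of $\cZ^0$ is the centraliser in
$\cU(\ga^0)^{\g_0}$ of any of its elements whose symbol is not in $\cS(\g_0)$.
\item[\sf(ii)] For a simple $\g$, the Feigin--Frenkel centre is the centraliser in $\cU(t\g[t])$ of
any of its non-scalar elements.
\end{itemize}
\end{cl}
\begin{proof}
If $u$ lies in the centraliser, then its symbol lies in $\cZ^0$ by Theorem~\ref{centr}. Subtract an
element of $\cA$ with the same symbol and argue by induction on the degree. The same argument gives
{\sf(ii)}, since the Feigin--Frenkel centre is a quantisation of $\cZ^1$ for $\vth=\mathrm{id}$.
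\end{proof}

\section{Quantisations in the semisimple case}\label{sec-q}

In this section, $\esi=0$, the pair $(\g,\vth)$ is indecomposable, and $\gt z$ is the centre of
$\g_0$.

\begin{thm}\label{class}
For $y\in\gt z$, let $\cA_y$ be the centraliser of $\varpi(H_{[m]})+y[m]$ in $\cU(\ga)^{\g_0}$. Then
$y\mapsto\cA_y$ is a bijection from $\gt z$ onto the set of quantisations of $\cZ^0$ contained in
$\cU(\ga)^{\g_0}$. In particular, there is a unique such quantisation if and only if $\g_0$ is
semisimple.
\end{thm}

We first construct one quantisation by the standard critical level method, cf.~\cite{VY}. Let
$\kappa=-\frac12(\ ,\ )$ and let $V$ be the vacuum vertex algebra of $\g$ at level $\kappa$. Extend
$\wg^\vth$ by the cocycle $(xs^a,ys^b)\mapsto\frac am\delta_{a,-b}\kappa(x,y)$, where $s=t^{-1}$ and the
centre is to act by $1$. We use three known results.
\begin{itemize}
\item For each homogeneous $F\in\cS(\g)^\g$, there is a central vector $\mathsf F\in V$ whose symbol
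is $F$, written in the modes $x_{(-1)}$ \cite{FF}.
\item A module over the extension, each vector of which is killed by $xs^a$ for $a\gg0$, is a twisted
$V$-module with currents $x(w)=\sum_a(xs^a)w^{-a/m-1}$. The field of
$x^1_{(-1)}\cdots x^d_{(-1)}\mathbf 1$ is the normally ordered product of the $x^i(w)$ up to terms of
lower degree in the currents. This follows from the twisted Jacobi identity, see \cite{Li}.
\item The algebra $\cZ^0$ is generated by $\cS(\g_0)^{\g_0}$ and the polarisations of the elements of
$\cS(\g)^\g$ \cite[Thm.\,2.8]{PY25}.
\end{itemize}

\begin{lm}\label{exist}
There is a quantisation of $\cZ^0$ in $\cU(\ga)^{\g_0}$.
\end{lm}
\begin{proof}
Let $\mathbb M$ be the module induced from the trivial module of $\bigoplus_{a>0}\g_as^a$. It is
free of rank one over $\cU(\ga)$. So its endomorphisms are right multiplications by certain elements of
$\cU(\ga)$, and all elements of $\cU(\g_0)$ occur. Since $\mathsf F$ is central, the modes of its
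field are endomorphisms of $\mathbb M$. Being expressed through the currents, they commute with all
endomorphisms. Their values on $1\in\mathbb M$ therefore generate, together with the centre of
$\cU(\g_0)$, a commutative subalgebra $\cA\subset\cU(\ga)^{\g_0}$. The modes $xs^a$ with $a>0$ do not
raise the filtration of $\mathbb M=\cU(\ga)$. Hence the components of degree $\deg F$ of these values
are the polarisations $F_{[k]}$. Thus $\gr\cA\supset\cZ^0$, and equality holds by
Proposition~\ref{max}.
\end{proof}

Taking tensor products over the indecomposable summands and the centre, one obtains a quantisation of
$\cZ^0$ for every reductive $\g$.

\begin{lm}\label{char}
Let $d\ge1$. If $y\in\g_{\mp d}$ commutes with $\g_0,\g_{\pm1},\dots,\g_{\pm(d-1)}$, then $y=0$.
\end{lm}
\begin{proof}
If $\g$ has $r$ simple ideals, then $\wg^\vth$ is isomorphic, as a graded Lie algebra, to the
$\vth^r$-twisted loop algebra of one of them. By \cite[Ch.\,8]{Kac}, it has homogeneous Chevalley
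generators $e_i,f_i$ with $\deg e_i=-\deg f_i\ge0$. Each component of positive (negative) degree is
spanned by iterated brackets of the $e_i$ (of the $f_i$). Also $e_i\in[\g_0,e_i]$ and
$f_i\in[\g_0,f_i]$. Hence $\g_{\pm d}=\sum_{a=0}^{d-1}[\g_{\pm a},\g_{\pm(d-a)}]$, and $y$ is
orthogonal to $\g_{\pm d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $\cA\subset\cU(\ga)^{\g_0}$ be a quantisation. For each positive multiple $n$ of $m$, it contains
an element $\varpi(H_{[n]})+g_n$ with $g_n\in\ga^{\g_0}$. By Lemma~\ref{sym}, the quadratic part of
the commutator of two such elements gives
\begin{equation}\label{cocycle}
 \{g_m,H_{[n]}\}=\{g_n,H_{[m]}\}.
\end{equation}
From \eqref{basic} and \eqref{lax}, respectively, we get the two expressions
\[
 \{y[j],H_{[n]}\}=\sum_{b=0}^{n}(\gamma_{n+j-b},[y,\gamma_b])
 =\sum_{b=0}^{j-1}(\gamma_{n+j-b},[y,\gamma_b]).
\]
Fix $j\ge1$ and take $n>j+2m$. Let $y[j]$ and $y'[n+j-m]$ be the components of $g_m$ and $g_n$ of the
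indicated degrees in $t$; here $y,y'\in\g_{-j}$. Then \eqref{cocycle} implies that
\[
 \sum_{b=0}^{j-1}(\gamma_{n+j-b},[y,\gamma_b])=\sum_{b=0}^{m}(\gamma_{n+j-b},[y',\gamma_b]).
\]
Different values of $b$ contribute different monomials, so the sums agree term by term. If $j>m$,
then $y$ commutes with $\g_b$ for $m<b<j$, and also with $\g_0$. Lemma~\ref{char} with $d=j-m$ gives
$y=0$. If $j<m$, then $y'$ commutes with $\g_b$ for $j\le b\le m$, and Lemma~\ref{char} with $d=m-j$
gives $y'=0$. Then $y$ commutes with $\g_b$ for $0\le b<j$, and again $y=0$.

Thus $g_m=y[m]+y_0$ with $y,y_0\in\gt z$. Since $\gt z\subset\cZ^0$, we have $y_0\in\cA$. By
Corollary~\ref{qcentr}, $\cA=\cA_y$.

For $u\in\gt z$, the formula $x[j]\mapsto x[j]+\delta_{j,0}(x,u)$ defines a $\g_0$-equivariant
automorphism of $\cU(\ga)$. It does not change symbols and takes $\cA_y$ to $\cA_{y+u}$. In view of
Lemma~\ref{exist}, every $\cA_y$ is a quantisation. Finally, if $\cA_y=\cA_{y+u}$, then
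$u[m]\in\cZ^0$. This forces $[u,\g]=0$, i.e., $u=0$.
\end{proof}

\section{A Lie algebra with non-quantisable invariants}

In this section, $\vth=\mathrm{id}$ and $\esi$ is either $0$ or $1$. By Remark~\ref{old}, $\cZ^\esi$
is Poisson-commutative.

Let $\gt h$ be the Heisenberg algebra with basis $p_i,q_i$ $(1\le i\le4)$, $z$ and with
$[q_i,p_j]=\delta_{ij}z$. The subalgebra $\gt{gl}_3\oplus\gt{gl}_1\subset\gt{gl}_4$ acts on it by
$[E_{ij},p_k]=\delta_{jk}p_i$ and $[E_{ij},q_k]=-\delta_{ik}q_j$. Put
$\gt c=(\gt{gl}_3\oplus\gt{gl}_1)\ltimes\gt h$. Let $\gt c'$ be a second copy of $\gt c$; everything
attached to it carries a prime. Define a character $\chi$ of $\gt c\oplus\gt c'$ by
\[
 \chi(E_{ii})=1,\quad\chi(E'_{ii})=2\quad(i\le3),\qquad\chi(E_{44})=-3,\quad\chi(E'_{44})=-6,
\]
and by zero on the other basis vectors. Our Lie algebra is $\q=\ker\chi$, of dimension $37$. We compute
inside $\gt c\oplus\gt c'$ whenever convenient. For a linear form $\eta$, let $\partial_\eta$ be the
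derivation $x\mapsto\eta(x)$, and let $\partial_{\eta,j}$ be the derivation
$x[i]\mapsto\delta_{ij}\eta(x)$. Note that $\partial_{\eta,j}G_{[k]}=(\partial_\eta G)_{[k-j]}$ for any
polynomial $G$ and $j\ge\esi$.

Set $I=\sum_{i=1}^4E_{ii}$ and $\gt i=\Bbbk I\oplus\gt h$. This is an ideal of $\q$. Define
\[
 C=zI-\sum_{i=1}^4p_iq_i,\qquad
 a_0w^3+a_1w^2+a_2w+a_3=\det\begin{pmatrix}E+w&p\\ q&z\end{pmatrix},
\]
where $E=(E_{ij})_{i,j\le3}$, $p$ is the column $(p_i)_{i\le3}$, and $q$ is the row $(q_j)_{j\le3}$.
The determinant equals $z\det(E_{ij}-p_iq_j/z+w\delta_{ij})$, and each $zE_{ij}-p_iq_j$ commutes with
$\gt h$. Hence $C$ and the $a_j$ are $\gt c$-invariant. (The $a_j$ are invariants of the centraliser
of a minimal nilpotent element of $\gt{sl}_5$, cf.~\cite{PPY}.) We have
$\partial_\chi a_j=(4-j)a_{j-1}$ and $\partial_\chi a'_j=2(4-j)a'_{j-1}$. So $\partial_\chi$ kills the
quintic
\[
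 F=24\,a_3a'_0-4\,a_2a'_1+2\,a_1a'_2-3\,a_0a'_3 .
\]
Therefore $C,C',F\in\cS(\q)^\q$. Put $f=F_{[8]}$.

\begin{thm}\label{noq}
No commutative subalgebra of $\cU(t^\esi\q[t])$ has $f$ and all $C_{[n]},C'_{[n]}$ $(n\ge2\esi)$
among its symbols. In particular, neither $\cZ^0$ nor $\cZ^1$ has a quantisation.
\end{thm}

The obstruction comes from the term $M$ of Lemma~\ref{sym}. We write $\langle\mathbf m\rangle\phi$ for
the coefficient of a monomial $\mathbf m$ in $\phi$, and we set
\[
 h_n=\sum_{b=\esi}^{n-\esi}t_1^bt_2^{n-b}
 =(t_1t_2)^\esi\,\frac{t_1^{n+1-2\esi}-t_2^{n+1-2\esi}}{t_1-t_2}.
\]

\begin{lm}\label{anomaly}
Let $n>8$, $a,b,c\ge1$, and $l=8-a-b-c\ge1$. For $i\le3$,
\begin{align*}
 \langle q_i[n+l]\,p_i[a]\,z[b]\,z'[c]\rangle\,M(C_{[n]},f)&=4\,l\,(a-b),\\
 \langle q'_i[n+l]\,p'_i[a]\,z[b]\,z'[c]\rangle\,M(C'_{[n]},f)&=-\tfrac12\,l\,(a-c).
\end{align*}
For $i=4$, both coefficients are zero.
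\end{lm}
\begin{proof}
Since $z$ is central, the summand $zI$ of $C$ does not contribute to $M$. If $x,y\in\gt h[t]$, then
$[[Y,y],x]$ is central, and so
\[
 12\,Q_x\{y,e^Y\}=-\bigl((\ad Y)^2x\cdot[Y,y]+[[Y,y],[Y,x]]\bigr)e^Y .
\]
The last bracket is skew-symmetric in $x,y$. Hence
\begin{equation}\label{M}
 12\,M(C_{[n]},e^Y)=\sum\bigl((\ad Y)^2x\cdot[Y,y]+[Y,x]\cdot(\ad Y)^2y\bigr)e^Y,
\end{equation}
where $(x,y)$ runs over the pairs $(p_i[u],q_i[n-u])$. Let $X_{ij}(t)$, $P_i(t)$, $R_i(t)$ be the
coefficients of $E_{ij}$, $p_i$, $q_i$ in $Y$. Then
\begin{align*}
 [Y,p_i]&=\textstyle\sum_jX_{ji}p_j+R_iz,&
 (\ad Y)^2p_i&=\textstyle\sum_j(X^2)_{ji}p_j+(RX)_iz,\\
 [Y,q_i]&=\textstyle-\sum_jX_{ij}q_j-P_iz,&
 (\ad Y)^2q_i&=\textstyle\sum_j(X^2)_{ij}q_j+(XP)_iz.
\end{align*}
Write $X_1=X(t_1)$, $X_2=X(t_2)$, $R_1=R(t_1)$, and encode $x[u]y[v]$ as $t_1^ut_2^v\,x\otimes y$. The
terms of the sum in \eqref{M} that contain $q_i$ are
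\[
 h_n\Bigl(\sum_j\bigl(X_1(X_2-X_1)X_2\bigr)_{ji}\,p_j\otimes q_i
 +\bigl(R_1(X_2-X_1)X_2\bigr)_i\,z\otimes q_i\Bigr).
\]
To apply $12M(C_{[n]},\cdot)$ to $f$, one replaces the coordinates of $Y$ by the corresponding partial
derivatives. As $q_i[n+l]$ does not occur in $f$, only the displayed terms matter. For $i=4$ they kill
$f$, because $F$ does not involve $E_{44}$. For $i\le3$ and $\partial_{ij}=\partial/\partial E_{ij}$,
expansion of the determinant gives
\[
 \sum_{j,k}\partial_{ij}\partial_{jk}\partial_{ki}F=48\,zz',\qquad
 \sum_{j,k}\frac{\partial}{\partial q_j}\partial_{jk}\partial_{ki}F=-48\,p_iz' .
\]
Here only $24a_3z'$ contributes, through two $3$-cycles and two $4$-cycles, respectively. The
derivatives of total $t$-degree $r$ come with the total factor
\[
 h_n\sum_{\substack{r_1+r_2+r_3=r\\ r_1,r_2,r_3\ge\esi}}t_1^{r_1}(t_2^{r_2}-t_1^{r_2})t_2^{r_3}
 =h_n\sum_{u=\esi}^{r-\esi}(r-2u)\,t_1^ut_2^{r-u}.
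\]
For $1\le d\le r\le8$, the coefficient of $t_1^dt_2^{n+r-d}$ in it is
$\sum_{u=\esi}^{d-\esi}(r-2u)=(d+1-2\esi)(r-d)$. We need $(d,r)=(a,a+l)$ for the term
$p_i\otimes q_i$, and $(d,r)=(b,b+l)$ for the term $z\otimes q_i$. The result is
\[
 \tfrac{48}{12}\,l\,\bigl((a+1-2\esi)-(b+1-2\esi)\bigr)=4l(a-b).
\]
For $C'$, replace $24$ by $-3$ and exchange $b$ and $c$.
\end{proof}

Assume now that a subalgebra as in Theorem~\ref{noq} exists. We may suppose that it contains the
scalars. Then it contains elements
\[
 \varpi(C_{[n]})+g_n,\qquad\varpi(C'_{[n]})+g'_n,\qquad\varpi(f+f_1+f_2+\cdots)
\]
with $g_n,g'_n\in\ga$ and $f_j\in\cS^{5-j}(\ga)$. By Lemma~\ref{sym}, the components of degree $5$ and
$4$ of the commutator of the first and the third element give
\begin{equation}\label{orders}
 \{C_{[n]},f_1\}+\{g_n,f\}=0,\qquad\{C_{[n]},f_2\}+\{g_n,f_1\}+M(C_{[n]},f)=0 .
\end{equation}
The same equations hold with $C'$ and $g'_n$.

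Write $C=\frac12\sum_\alpha e_\alpha e^\alpha$ with a symmetric tensor
$\sum e_\alpha\otimes e^\alpha$. Then
\[
 \{C_{[n]},y[j]\}=\sum_{b=\esi}^{n-\esi}\sum_\alpha e_\alpha[b]\cdot[e^\alpha,y][n+j-b].
\]
The tensor $\sum e_\alpha\otimes[e^\alpha,y]$ is skew-symmetric, so the same sum over
$\esi\le b\le n+j-\esi$ is zero. It follows that, if $n$ exceeds the $t$-degrees of all variables in
$\phi\in\cS$, then
\begin{equation}\label{far}
 \partial_{\eta,n+l}\{C_{[n]},\phi\}=-\rho_l(\partial_\eta C)\,\phi\qquad(l\ge1).
\end{equation}

\begin{lm}\label{linear}
There are $\xi\in\gt i$ and $\xi'\in\gt i'$ such that, for all $n$, one has
$g_n\equiv\xi t^{n+1-2\esi}$ and $g'_n\equiv\xi't^{n+1-2\esi}$ modulo $\q+\Bbbk[t]z+\Bbbk[t]z'$.
\end{lm}
\begin{proof}
Identify $\cS^2(\ga)$ with a space of symmetric tensors in $(\q\otimes\q)[t_1,t_2]$. By the invariance
of $C$, the bracket $\{g,C_{[n]}\}$ with $g\in\ga$ becomes
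$h_n\cdot\bigl(\ad(g(t_1)-g(t_2))\otimes1\bigr)C$. Since $C$ is a non-degenerate element of
$\cS^2(\gt i)$, the tensor $(\ad y\otimes1)C$ vanishes only if $[y,\gt i]=0$. Put
$\Delta_n=g_n(t_1)-g_n(t_2)$.

By Lemma~\ref{sym}, $\{g_n,C'_{[k]}\}=\{g'_k,C_{[n]}\}$. The two sides lie in $\cS^2(\gt i'[t])$ and
$\cS^2(\gt i[t])$, so both are zero. Thus the coefficients of $\Delta_n$ lie in the centraliser of
$\gt i'$ in $\q$, which is $\gt{sl}_3\oplus\gt i\oplus\Bbbk z'$. Likewise
$\{g_n,C_{[k]}\}=\{g_k,C_{[n]}\}$, so that $h_k\Delta_n-h_n\Delta_k$ centralises $\gt i$ as well. Modulo
the centraliser $\Bbbk z\oplus\Bbbk z'$ of $\gt i\oplus\gt i'$, we obtain
\[
 h_k\Delta_n=h_n\Delta_k .
\]
In particular, $\Delta_{2\esi+1}=(t_1+t_2)\Delta_{2\esi}$. Applying
$\partial^2/\partial t_1\partial t_2$, we see that $dg_{2\esi}/dt$ is a constant
$\xi\in\gt{sl}_3\oplus\gt i$. Then $\Delta_n=(t_1^{n+1-2\esi}-t_2^{n+1-2\esi})\xi$, and $g_n$ has the
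stated form. Consequently, for $n$ as in \eqref{far},
\begin{equation}\label{far2}
 \partial_{\eta,n+l}\{g_n,\phi\}=\partial_{\eta\circ\ad\xi,\;l-1+2\esi}\,\phi\qquad(l\ge1).
\end{equation}

It remains to show that the $\gt{sl}_3$-component of $\xi$ is zero. Otherwise there is a linear form
$\eta$ factoring through the projection $\gt c\oplus\gt c'\to\gt{sl}_3\subset\gt c$ such that
$\bar\eta=\eta\circ\ad\xi\ne0$. Here $\partial_\eta C=0$. Apply $\partial_{\eta,n+2}$ with $n$ large to
the first equation in \eqref{orders}. By \eqref{far} and \eqref{far2},
$(\partial_{\bar\eta}F)_{[7-2\esi]}=0$. But the quartic $\partial_{\bar\eta}F$ is nonzero, as it
contains $24zz'\,\partial_{\bar\eta}\det E$. All its polarisations of index at least $4\esi$ are then
nonzero, a contradiction. The argument for $g'_n$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noq}]
Since $\gt i\cap\gt i'=0$, there is $\lambda\in\q^*$ with $\partial_\lambda C=\xi$ and
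$\partial_\lambda C'=\xi'$. Put $\partial=\partial_{\lambda,\esi}$. Fix $n$ larger than $8$ and than
the $t$-degrees of all variables in $f_1,f_2$. Define cubic polynomials
\[
 \Phi_l(p_i)=\frac{\partial M(C_{[n]},f)}{\partial q_i[n+l]},\qquad
 \Phi_l(p'_i)=\frac{\partial M(C'_{[n]},f)}{\partial q'_i[n+l]} .
\]

Let $x=p_i$, and let $\eta$ be the coordinate function dual to $q_i$, so that $\partial_\eta C=-x$. The
invariance of $C$ gives $\eta([\xi,y])=\lambda([x,y])$ for all $y\in\q$. Hence the derivation on the
right of \eqref{far2} is $[\partial,\rho_{l-e}(x)]$, where $e=1-\esi$. Applying $\partial_{\eta,n+l}$
to \eqref{orders}, we obtain, for $l\ge2$,
\[
 \rho_l(x)f_1+[\partial,\rho_{l-e}(x)]f=0,\qquad
 \rho_l(x)f_2+[\partial,\rho_{l-e}(x)]f_1+\Phi_l(x)=0 .
\]
These equations also hold for $x=p'_i$. All $\rho_j(x)$ kill $f$, so the first one reads
$\rho_l(x)f_1=\rho_{l-e}(x)\partial f$. Moreover, $[\partial,[\partial,\rho_j(x)]]=0$ implies that
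$\partial\rho_j(x)\partial f=\frac12\rho_j(x)\partial^2f$. For $l\ge3$, the second equation thus becomes
\begin{equation}\label{cob}
 -\Phi_l(x)=\rho_l(x)f_2-\rho_{l-e}(x)\,\partial f_1+\tfrac12\rho_{l-2e}(x)\,\partial^2f .
\end{equation}

We now give a linear functional that kills the right-hand side of \eqref{cob} but not the left-hand
side. Put $\chi_{p_i}=\chi(E_{ii})$ and $\chi_{p'_i}=\chi(E'_{ii})$. For a family $\Psi$ of cubic
polynomials $\Psi_l(x)$, indexed by $l\in\{3,4,5\}$ and $x\in\{p_i,p'_i\mid1\le i\le4\}$, set
\[
 \tau(\Psi)=\sum_x\ \sum_{b,c\in\{1,2\}}(-1)^{b+c}\chi_x\,
 \langle x[1]\,z[b]\,z'[c]\rangle\,\Psi_{7-b-c}(x).
\]
Suppose that $\Psi_l(x)=\rho_{l-r}(x)\phi$ with $\phi\in\cS^3(\ga)$ and $r\in\{0,1,2\}$. For
$j=7-b-c-r$, we have
\[
 \langle p_i[1]z[b]z'[c]\rangle\,\rho_j(p_i)\phi
 =-\langle E_{ii}[j+1]z[b]z'[c]\rangle\phi-\langle p_i[1]\,q_i[j+b]\,z'[c]\rangle\phi .
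\]
The last term does not depend on $b$, so it cancels in the alternating sum. For $p'_i$, the
corresponding term does not depend on $c$ and cancels too. For fixed $b,c$, the remaining terms,
weighted by $\chi_x$, add up to $-\langle z[b]z'[c]\rangle\,\partial_{\chi,j+1}\phi$. This is zero,
because $\q=\ker\chi$. Hence $\tau(\Psi)=0$, and \eqref{cob} yields $\tau(\Phi)=0$.

On the other hand, $\sum_{b,c}(-1)^{b+c}(7-b-c)(1-b)=1$, and the same holds with $1-c$ in place of
$1-b$. Lemma~\ref{anomaly} with $a=1$ gives
\[
 \tau(\Phi)=3\cdot1\cdot4+3\cdot2\cdot\bigl(-\tfrac12\bigr)=9 .
\]
This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{PY25}

\bibitem[AP]{AP} T.~Arakawa and A.~Premet, Quantizing Mishchenko--Fomenko subalgebras for centralizers
via affine $W$-algebras, \emph{Trans. Moscow Math. Soc.} \textbf{78} (2017), 217--234.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, Affine Kac--Moody algebras at the critical level and
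Gelfand--Dikii algebras, \emph{Int. J. Mod. Phys. A} \textbf{7}, Suppl.~1A (1992), 197--215.

\bibitem[IR]{IR} A.~Ilin and L.~Rybnikov, On classical limits of Bethe subalgebras in Yangians,
\emph{Transform. Groups} \textbf{26} (2021); arXiv:2009.06934.

\bibitem[K]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University
Press, 1990.

\bibitem[Li]{Li} H.~Li, Local systems of twisted vertex operators, vertex operator superalgebras and
twisted modules, \emph{Contemp. Math.} \textbf{193} (1996), 203--236.

\bibitem[Mo]{Mo} A.~Molev, Casimir elements and Sugawara operators for Takiff algebras,
arXiv:2004.02515.

\bibitem[PPY]{PPY} D.~Panyushev, A.~Premet, and O.~Yakimova, On symmetric invariants of centralisers
in reductive Lie algebras, \emph{J. Algebra} \textbf{313} (2007), 343--391.

\bibitem[PY21]{PY21} D.~Panyushev and O.~Yakimova, Periodic automorphisms, compatible Poisson
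brackets, and Gaudin subalgebras, \emph{Transform. Groups} \textbf{26} (2021), 641--670.

\bibitem[PY25]{PY25} D.~Panyushev and O.~Yakimova, Invariants of twisted current algebras and related
Poisson-commutative subalgebras, arXiv:2507.07958.

\bibitem[Ra]{Ra} M.~Ra\"\i s, L'indice des produits semi-directs $E\times_\rho\g$,
\emph{C. R. Acad. Sci. Paris, S\'er. A} \textbf{287} (1978), 195--197.

\bibitem[Ry]{Ry} L.~Rybnikov, Uniqueness of higher Gaudin hamiltonians, arXiv:math/0608588.

\bibitem[VY]{VY} B.~Vicedo and C.~Young, Cyclotomic Gaudin models with irregular singularities,
arXiv:1611.09059.

\bibitem[Y]{Y} O.~Yakimova, Symmetrisation and the Feigin--Frenkel centre, arXiv:1910.10204.

\end{thebibliography}
\end{document}
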